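# From random barriers to the exact tails of hop diffusion

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Brownian motion among randomly placed semi-permeable barriers is a basic model of hop diffusion and a proposed microscopic source of exponential tails. These tails have so far been calculated only after replacing the medium by a random walk with independent steps. Here the one-dimensional model is solved without this replacement. For every permeability, the Laplace transform of the averaged density is expressed through one Sturm–Liouville operator. This yields sharp large deviation asymptotics and explicit bounds valid at all times. For weakly permeable barriers we also find the tail at a fixed time, including its constant. In natural units it is proportional to $|x|^{t-1}(\ln|x|)^{t+1}e^{-|x|}$, with an explicit cut-off set by the bulk diffusivity. The decay length is twice that of the random walk approximation, and the time-dependent correction is a power of the distance instead of a stretched exponential.

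## I. Introduction

A particle that makes many small independent steps spreads as a Gaussian. Tracers in soft, glassy and biological materials often behave differently, and their probability density function (PDF) decays exponentially [1,2]. Many such materials are divided into compartments, between which the tracer hops only occasionally [3].

Ślęzak and Burov [4] connected these observations using Brownian motion on a line with identical barriers at Poisson points. They reduced it to a walk on the domains, made the steps independent, halved them, decoupled them from the waiting times and finally made the waiting times exponential. In the units of Section II their main formula reads, up to an algebraic factor,

$$p(x;t)\approx \exp\big(-2|x|+4\sqrt{t|x|}-3t\big).\tag{1}$$

The errors of these steps were not controlled. The authors noted that the step to an annealed walk changes the decay rate in simulations, and that particles still in their first domain have a tail of type $e^{-|x|}$.

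Later theories of exponential tails do not settle the matter. Those for continuous time random walks [5,6] assume independent jumps and waiting times. Defaveri and Barkai [7] keep the disorder frozen and derive the tail of a lattice trap model from paths without backtracking, but they require hopping rates with finite moments. Here the escape rate from a domain is inversely proportional to its length, so it has infinite mean and is tied to the displacement. For barrier systems there are exact methods for a given configuration [8,9] and an approximate theory of the time-dependent diffusivity of a random one [10]. To our knowledge, the tail of the averaged PDF has not been determined.

Our averaging method is the classical one of Frisch and Lloyd, Halperin and Kotani [11–13]. The operator it produces is of the type used for generalized Lyapunov exponents by Comtet, Texier and Tourigny [14]. Obtaining rate functions from passage times is also standard [15]. The new contributions are the solution of the barrier model and its asymptotics in the time domain.

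We first define the model and bound its tail from below (Section II). We then average over the medium exactly (Section III) and derive the rate function and bounds valid at all times (Section IV). Next we study the passage through a long chain of domains (Section V), which gives the tail at a fixed time (Section VI). The results and their limits are discussed in Section VII. A reader interested only in the outcome needs the boxed formulas (9), (13)–(15) and (30), the last of which replaces (1).

## II. Exponential tails stemming from barrier-free gaps

The barriers $x_k$ form a Poisson process with mean spacing $\langle L\rangle$. Between them the density obeys the heat equation with diffusivity $D$. At a barrier its derivative is continuous and equals $\kappa$ times its jump [4,16].

We measure length in units of $\langle L\rangle$ and time in units of $\langle L\rangle/(\kappa D)$. The only remaining parameter is the mean Biot number $\beta=\kappa\langle L\rangle$. The diffusivity becomes $1/\beta$, and the flux through a barrier equals the drop of the density across it.

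We also admit the *hop limit* $\beta=0$. The particle is then uniformly distributed in its domain, of length $L$, and jumps to each neighbouring domain at rate $1/L$. This is the quenched random walk of [4].

Let $P_t(a,b)=P_t(b,a)$ be the transition density in a fixed medium, set to zero for $t<0$, and let $\tau_{a\to b}$ be the passage time from $a$ to $b$. We want the average over media,

$$p(x;t)=\langle P_t(0,x)\rangle .$$

It is even, so we take $x>0$. A hat denotes the Laplace transform, with $\operatorname{Re}s>0$ conjugate to time.

The process is a one-dimensional generalized diffusion, and we use the following standard facts [17]. The system

$$u'=\beta J,\qquad J'=su,\qquad u(x_k^+)-u(x_k^-)=J(x_k),\tag{2}$$

with $J$ continuous, has a solution decaying at $-\infty$, unique up to a factor. For real $s$ both $u$ and $J$ are positive and nondecreasing. Put $Z=u/J$, and let $\tilde Z$ be its mirror image, built from the medium on the right. Then for $a\le b$

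$$\mathrm E\,e^{-s\tau_{a\to b}}=\frac{u(a)}{u(b)},\qquad \hat P_s(a,b)=\frac{u(a)}{u(b)}\,\frac{Z(b)\tilde Z(b)}{Z(b)+\tilde Z(b)}.\tag{3}$$

A simple argument already shows that (1) decays too quickly. With probability $e^{-1-x}$ the interval $(-1,x)$ contains no barrier. The particle then reaches $x$ before $-1$ with probability $1/(1+x)$. Conditioning on this event adds a positive drift, so the particle arrives no later than a free one. The probability over both media and paths therefore satisfies

$$\Pr(\tau_{0\to x}\le t)\ \ge\ \frac{e^{-1-x}}{1+x}\operatorname{erfc}\sqrt{\frac{\beta x^2}{4t}}.\tag{4}$$

Section IV gives an upper bound with the same exponential factors.

## III. From a fixed medium to the exact average

We begin with some properties of (2). Write $Y=1/Z$ and $q=\sqrt{\beta s}$. Across a barrier-free piece of length $L$,

$$u\mapsto c\,(1+\beta\sigma Y)\,u,\qquad J\mapsto c\,(s\sigma+Y)\,u,\qquad c=\cosh qL,\quad \sigma=\frac{\tanh qL}{q}.\tag{5}$$

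In the hop limit $c=1$ and $\sigma=L$. Since $|\arg q|\le\pi/4$,

$$|c|\ge1,\qquad |c\sigma|\ge L,\qquad |c|\ge e^{L\operatorname{Re}q}/C,\qquad |\sigma|\asymp\min(L,1/|q|),$$

with absolute constants. The first two bounds follow from the product expansions of $\cosh$ and $\sinh$.

The function $\bar uJ$ has derivative $\beta|J|^2+s|u|^2$ and jumps $|J|^2$. Hence $Y$ lies in the closed sector $\Sigma$ spanned by $1$ and $s$. Applying this argument to solutions starting with $J=0$ or $u=0$ shows that $s\sigma$ and $1/\sigma$ also lie in $\Sigma$.

The process $Z(x)$ is stationary and depends only on the barriers to the left of $x$. It obeys $Z'=\beta-sZ^2$ and jumps by $1$ at each barrier. For real $s$, if $[-1,0]$ contains $n$ barriers,

$$\sqrt{\beta/s}\ \le\ Z(0)\ \le\ 1/s+\beta+n.\tag{6}$$

Indeed, a value below $\sqrt{\beta/s}$ would become negative when followed to the left. The upper bound follows from $J(0)\ge s\int_{-1}^0u\ge s[u(0)-(\beta+n)J(0)]$. For complex $s$ we have $|Z(0;s)|\le Z(0;\operatorname{Re}s)$, because $Z(0)$ is the Laplace transform of the return density of the process reflected at $0$. Thus all moments of $Z$ are finite.

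We can now perform the average. Since $J(x)=J(0)\exp(s\int_0^xZ)$, formula (3) becomes

$$\hat P_s(0,x)=\int_0^\infty f_x(y)\,\tilde Z(x)e^{-y\tilde Z(x)}dy,\qquad f_x(y)=Z(0)\exp\Big(-s\int_0^xZ-yZ(x)\Big).$$

The two factors in the integrand are independent. The mean of the second is $g_s(y)=\langle Ze^{-yZ}\rangle$, which is also the mean of $f_0$. This average converges in $L^2(0,\infty)$ and is continuous in $s$, because $\|Ze^{-yZ}\|^2\le|Z|/(2\cos\arg s)$.

Introduce

$$H_s=sA+V,\qquad A=-\frac{d}{dy}\,y\,\frac{d}{dy},\qquad V(y)=\beta y+1-e^{-y}.\tag{7}$$

With $y=|\mathbf r|^2$, the operator $A$ is $-\nabla^2/4$ on radial functions in the plane, which fixes its domain. The functions $f_x$ are Gaussians in $\mathbf r$.

Differentiation shows that $\partial_xf_x=-H^0f_x$ between barriers, where $H^0=sA+\beta y$. At a barrier $f_x$ is multiplied by $e^{-y}$. The barriers in $(0,x)$ are independent of $f_0$, so

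$$\langle f_x\rangle=e^{-x}\sum_{n\ge0}\ \int\limits_{0<x_1<\dots<x_n<x}e^{-(x-x_n)H^0}e^{-y}\cdots e^{-y}e^{-x_1H^0}g_s\;dx_1\cdots dx_n .$$

This is the norm-convergent Dyson series of $e^{-xH_s}g_s$.

To identify $g_s$ for real $s$, put $\xi_s(y)=\langle e^{-yZ}\rangle$. The $x$-derivative of this stationary average vanishes, which gives

$$sy\,\xi_s''=V\xi_s,\qquad \xi_s(0)=1,\qquad g_s=-\xi_s'.\tag{8}$$

The bounded solution is unique. A difference of two solutions vanishes at $0$, is convex where positive and is concave where negative, so it is either zero or unbounded.

Writing $(f,g)=\int_0^\infty fg\,dy$, we have shown that for every $\beta\ge0$

$$\boxed{\ \hat p(x;s)=\big(g_s,\ e^{-|x|H_s}g_s\big).\ }\tag{9}$$

No random quantity remains in (7)–(9).

## IV. Rate function and bounds valid at all times

In this section $\beta>0$ is fixed and arbitrary. The operators $H_s$ form a holomorphic family with compact resolvent [18]. For real $s$ the lowest eigenvalue $\mu(s)$ is simple and has a positive normalized eigenfunction $\varphi_s$. This function cannot be an eigenfunction of $A$, since $V$ is not constant. Second-order perturbation theory therefore gives $\mu''<0$.

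The operator $sA+by$ has ground state $e^{-y\sqrt{b/s}}$ with eigenvalue $\sqrt{bs}$. Comparing potentials,

$$\sqrt{\beta s}\le\mu(s)\le\min\big(\sqrt{(1+\beta)s},\ 1+\sqrt{\beta s}\big).\tag{10}$$

In particular $\mu'$ decreases from $\infty$ to $0$.

For a better lower bound we use the inequality $e^zE_1(z)<\ln(1+1/z)$ for $z>0$ [19, Eq. 6.8.1], in the form

$$\int_0^\infty\frac{e^{-\epsilon L}}{1+sL}\,dL<\frac1s\ln\Big(1+\frac s\epsilon\Big).\tag{11}$$

The smooth positive function

$$W(y)=\int_0^\infty\frac{e^{-\epsilon L}}{1+sL}\,e^{-y/(1+sL)}\,dL$$

solves $(sA+\epsilon)W=e^{-y}$. For $\epsilon=s/(e^s-1)$, inequality (11) gives $W\le1$. Hence $B=sA+\epsilon-e^{-y}$ satisfies $BW\ge0$. For smooth real $f$ of bounded support,

$$(f,Bf)=s\int yW^2\big[(f/W)'\big]^2dy+\int f^2\,\frac{BW}{W}\,dy\ \ge0 .$$

Splitting $H_{s_1+s_2}$ into $s_1A+\beta y$ and $s_2A+1-e^{-y}$ now yields

$$\mu(s_1+s_2)\ \ge\ \sqrt{\beta s_1}+1-\frac{s_2}{e^{s_2}-1}.\tag{12}$$

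Define $I(v)=\max_{s>0}[v\mu(s)-s]$. We use (12) with $s_1=\beta v^2/4$ and $s_2=\ln(1+v)$, together with (10). For all $v>0$,

$$\boxed{\ v+\frac{\beta v^2}{4}-2\ln(1+v)\ \le\ I(v)\ \le\ v+\frac{\beta v^2}{4}.\ }\tag{13}$$

For small $v$, rescale $y$ by $\sqrt s$. Then $H_s/\sqrt s$ becomes $A+V(\sqrt s\,y)/\sqrt s$, whose potential increases to $(1+\beta)y$ as $s\downarrow0$. Monotone convergence of forms with compact resolvent gives $\mu(s)\sim\sqrt{(1+\beta)s}$, so $I(v)\sim(1+\beta)v^2/4$. This matches the known effective diffusivity $D\beta/(1+\beta)$ [10].

The function $I$ controls the tail at every time. For real $s$, formulas (3), (6) and (9) give

$$\Big\langle\frac{u(0)}{u(x)}\Big\rangle\le2\sqrt{s/\beta}\;\hat p(x;s)\le2\sqrt{s/\beta}\;\hat p(0;s)\,e^{-\mu(s)x}.$$

Stationarity of $\langle Z\rangle$ implies $s\langle Z^2\rangle=1+\beta$. Therefore $\hat p(0;s)\le\langle Z\rangle/2\le\frac12\sqrt{(1+\beta)/s}$. Markov's inequality, optimized over $s$, bounds $\Pr(\tau_{0\to x}\le t)$ by $\sqrt{1+1/\beta}\,e^{-tI(x/t)}$. With (4) and (13) we obtain, for all $x,t,\beta>0$,

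$$\boxed{\ \frac{e^{-1-x}}{1+x}\operatorname{erfc}\sqrt{\frac{\beta x^2}{4t}}\ \le\ \Pr(\tau_{0\to x}\le t)\ \le\ \sqrt{1+\frac1\beta}\,\Big(1+\frac xt\Big)^{2t}e^{-x-\beta x^2/4t}.\ }\tag{14}$$

The upper bound also holds for the probability of being beyond $x$ at time $t$.

We next find the PDF itself at $x=vt$. Let $s_v$ solve $v\mu'(s_v)=1$, and invert (9) along $s=s_v+i\omega$. There are three ranges of $\omega$.

*Large $|\omega|$.* By the sector property, $\operatorname{Re}(\sigma Y)\ge0$ and $\operatorname{Re}Y\ge0$. So $|u|$ grows by a factor of at least $|c|$ across each free piece and does not decrease at a barrier. If $(0,x)$ contains $n$ barriers,

$$|\hat P_s(0,x)|\le C^{n+1}e^{-x\operatorname{Re}q}\,\tilde Z(x;s_v).$$

The average of the right side is at most $C'e^{(C-\operatorname{Re}q)x}$, and $\operatorname{Re}q\ge\sqrt{\beta|s|/2}$. This justifies the inversion. It also shows that, for a large fixed $\Omega$, the integral of $|\hat p|$ over $|\omega|\ge\Omega$ is $O(e^{-(\mu(s_v)+1)x})$.

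*Intermediate $|\omega|$.* An eigenvalue of $H_s$ with normalized eigenfunction $\varphi$ has real part $(\bar\varphi,H_{s_v}\varphi)\ge\mu(s_v)$. For $\omega\ne0$, equality would make $\varphi_{s_v}$ an eigenfunction of $A$. Thus the compact operator $e^{-H_s}$ has spectral radius below $e^{-\mu(s_v)}$. It is norm continuous in $s$. On any compact set of nonzero $\omega$ we therefore have $\|e^{-xH_s}\|\le Ce^{-(\mu(s_v)+\eta)x}$ for some $\eta>0$.

*Small $|\omega|$.* The lowest eigenvalue and its projection continue analytically, and the rest of the semigroup obeys a bound of the same form. The main term has exponent

$$st-\mu(s)x=-tI(v)-\tfrac12x|\mu''(s_v)|\,\omega^2+O(x|\omega|^3),$$

and its amplitude is continuous in $\omega$.

The Gaussian integral over the last range dominates. For every $\beta>0$ and $v>0$, as $t\to\infty$,

$$\boxed{\ p(vt;t)\sim\frac{(g_{s_v},\varphi_{s_v})^2}{\sqrt{2\pi vt\,|\mu''(s_v)|}}\;e^{-tI(v)}.\ }\tag{15}$$

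The amplitude is nonzero because both functions in it are positive.

## V. Passage through a chain of domains

We turn to the regime for which (1) was proposed: a fixed time, weakly permeable barriers and a large distance. In this section and the next, $t>0$ is fixed and

$$x\to\infty,\qquad \ell=\ln x,\qquad x\sqrt{\beta\ell}\to\zeta\in[0,\infty).\tag{16}$$

This includes the hop limit, for which $\zeta=0$.

Our tool is the measure

$$F(dz,dr)=e^z\,dz\,\big\langle\Pr(\tau_{0\to z^+}\in dr)\big\rangle,\qquad z>0,$$

where the medium has an additional barrier at $z$. We need its transform $\hat F=\int e^{-\epsilon z-sr}F(dz,dr)$ at $\epsilon=\lambda/x$, with $\lambda>0$ fixed and $\operatorname{Re}s\ge\ell/2$. All estimates are uniform in $\operatorname{Im}s$ unless stated otherwise.

Consider a free piece of length $L$ followed by a barrier. Let $h$ be the ratio of the initial to the final value of $u$, and let $Y_*$ be the final value of $Y$. By (2) and (5),

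$$h(L,Y)=\frac1{c\Delta},\qquad Y_*(L,Y)=1-\frac{1+\beta\sigma Y}{\Delta},\qquad \Delta=1+Y+s\sigma+\beta\sigma Y.\tag{17}$$

Since $Z$ jumps by $1$ at the barrier, $Y_*$ lies in the convex set $\Sigma_1=\Sigma\cap\{|Y|\le1\}$.

The factor $e^z$ in $F$ cancels the Poisson weight $e^{-z}$. Summing over the number $m$ of barriers in $(0,z)$ gives

$$\hat F=\sum_{m\ge0}\nu(T^m1),\qquad (Tf)(Y)=\int_0^\infty e^{-\epsilon L}h(L,Y)\,f\big(Y_*(L,Y)\big)\,dL.\tag{18}$$

Here $\nu(f)$ is the same integral evaluated at $Y=Y(0)$ and averaged over the medium left of $0$.

**The operator $T$ is almost of rank one.** The numbers $1$, $Y$ and $s\sigma$ lie in a sector of opening below $\pi/2$, so $|1+Y+s\sigma|\ge(1+|Y|+|s\sigma|)/\sqrt2$. Also $|\beta\sigma|\le C\sqrt{\beta/|s|}\to0$. For large $x$ and all $Y\in\Sigma$ it follows that

$$|\Delta|\ge\frac{1+|s\sigma|}{\sqrt2},\qquad |h|\le\frac{\sqrt2}{|c|(1+|s\sigma|)}\le\frac{\sqrt2}{1+|s|L}.\tag{19}$$

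From (17), $\partial_Yh=-h(1+\beta\sigma)/\Delta$ and $\partial_YY_*=h^2$. On $\Sigma_1$ each of $|1-Y_*|$, $|\partial_Yh/h|$ and $|\partial_YY_*|$ is therefore at most $C/(1+|s\sigma|)$. Splitting the range at $L=1/|q|$, we also have

$$\int_0^\infty\frac{dL}{|c|(1+|s\sigma|)^2}\le\frac C{|s|}+\frac{C|q|}{|s|^2}\le\frac{C'}{|s|}.$$

Give the Lipschitz functions on $\Sigma_1$ the norm $\|f\|=|f(1)|+\operatorname{Lip}f$, and put $\alpha=(T1)(1)$. The estimates above bound both $|(Tf)(1)-\alpha f(1)|$ and $\operatorname{Lip}(Tf)$ by $C\|f\|/|s|$. In the decomposition into constants and functions vanishing at $1$,

$$T=\begin{pmatrix}\alpha&O(1/|s|)\\ O(1/|s|)&O(1/|s|)\end{pmatrix}.\tag{20}$$

The value $Y=1$ corresponds to $u=0$ just behind the previous barrier, that is, to killing the particle if it steps back. Thus $h(L,1)$ is the Laplace transform of a positive measure, and $|\alpha(s)|\le\alpha(\operatorname{Re}s)$. Formula (20) is the counterpart here of the direct-path principle of [7].

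**The leading entry.** Compare $h(L,1)$ with $\tilde h=k(qL)/(2+sL)$, where $k(z)=z/\sinh z$. We have $|\tilde h|\le1/|cs\sigma|$ and

$$\big|h^{-1}-\tilde h^{-1}\big|=|c|\,\big|2(1-\sigma/L)+\beta\sigma\big|\le C\beta|c\sigma|(1+|s\sigma|),$$

since $|1-\sigma/L|\le C|q\sigma|^2$. Hence $|h-\tilde h|\le C\beta/|sc|$. Replacing $h$ by $\tilde h$ changes $s\alpha$ by $O(\sqrt{\beta/|s|})$, so

$$s\alpha=\int_0^\infty\frac{s\,e^{-\epsilon L}}{2+sL}\,dL-\int_0^\infty\big(1-k(qL)\big)\frac{s\,e^{-\epsilon L}}{2+sL}\,dL+o(1).$$

The first integral equals $e^{2\epsilon/s}E_1(2\epsilon/s)$. In the second we replace $s/(2+sL)$ by $1/L$. The two differ by at most $2/(|s|L^2)$, and $|1-k(qL)|\le C\min(|qL|^2,1)$, so the error is $O(|q|/|s|)$. With $\gamma$ denoting Euler's constant,

$$s\alpha=\ln\frac{s}{2\epsilon}-\gamma-\chi(q/\epsilon)+o(1),\qquad \chi(w)=\int_0^\infty e^{-z}\big(1-k(wz)\big)\frac{dz}z.\tag{21}$$

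For $|\arg w|\le\pi/4$ we have $|w\chi'(w)|\le\int_0^\infty|w\,k'(wz)|\,dz\le C$. Comparing (21) with its value at $s=\ell$ gives $s\alpha=\Lambda+O(|\ln(s/\ell)|)+o(1)$, where

$$\Lambda=\ln\frac{x\ell}{2\lambda}-\gamma-\chi(\zeta/\lambda).$$

Now take $s=\Lambda+1+i\omega$. On this line $|\ln(s/\ell)|\le C(\ln\ell+|\omega|)/\ell$, and so, uniformly in $\omega$,

$$s(1-\alpha)=(1+i\omega)\big(1+o(1)\big).\tag{22}$$

**Summing the series.** By (22), $|\alpha|\le\alpha(\Lambda+1)=1-(1+o(1))/\ell$. The matrix of norms of the blocks in (20) has spectral radius at most $\alpha(\Lambda+1)+O(\ell^{-2})<1$. Thus (18) converges on the whole line. At $\omega=0$ its terms are positive, so the integral defining $\hat F$ converges absolutely. Solving the block system $(1-T)f=1$ gives

$$\hat F=\frac{s\,\nu(1)+O(\|\nu\|)}{s(1-\alpha)+O(1/|s|)}.$$

By (19) and (11), $\|\nu\|\le C|s|^{-1}\ln(1+|s|/\epsilon)$.

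For fixed $\omega$ we also have $\nu(1)\to1$. To see this, let $d$ be the distance from $0$ to the nearest barrier on the left. Formula (5) gives $|Y(0)|\le1+C|s|d$. On the event $d\le\sqrt\ell$, whose probability tends to one, $sL\,e^{-\epsilon L}h\to1$ uniformly for $\ell\le L\le x/\ell$. This range contributes $1+o(1)$. By (19), the other lengths contribute $O(\ln\ell/\ell)$ and the complementary event contributes $o(1)$.

We conclude that

$$\frac{\hat F}{\ell}\to\frac1{1+i\omega}\ \text{ for each }\omega,\qquad \frac{|\hat F|}{\ell}\le C\,\frac{\ln(2+|\omega|)}{1+|\omega|}.\tag{23}$$

By dominated convergence, $\hat F^2/\ell^2\to(1+i\omega)^{-2}$ in $L^1(d\omega)$. We may therefore invert in time. The convolution $F*F$, taken in both variables, satisfies

$$\int_{z>0}e^{-\lambda z/x}(F*F)(dz,dr)=\ell^2e^{\Lambda r}\big(r+o(1)\big)\,dr\tag{24}$$

uniformly for $0\le r\le t$.

Finally, take $\lambda=1$ and invert $\hat F/s$. The $L^2(d\omega)$ norms of $\hat F$ and $1/s$ are $O(\ell)$ and $O(\ell^{-1/2})$. The Cauchy–Schwarz inequality gives

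$$F\big([0,x]\times[0,t]\big)=O\big(\mathcal N/\sqrt\ell\big),\qquad \mathcal N=\ell\,\big(\tfrac12e^{-\gamma}x\ell\big)^t.\tag{25}$$

## VI. The tail at a fixed time

Formula (24) is integrated over the distance. To recover the PDF at a single point we will cut the path at one long domain. We first describe the motion inside it.

**A single domain.** Let $(a,b)$ be a barrier-free interval of length $L$. Endpoints lying on barriers are taken on their inner sides. Suppose that $\beta>0$. For $b'\in(a,b)$, symmetry and the strong Markov property at $\tau_{b\to b'}$ give

$$P_r(a,b)\le\sup_{r'\le r}P_{r'}(a,b').$$

We combine this with the interior estimate for the heat equation [20]. A nonnegative solution on $(b'-l,b'+l)\times(-\infty,r]$ whose mass never exceeds $m$ is at most $Cm/l$ at $(b',r)$. Rescaling time shows that $C$ does not depend on the diffusivity. Taking $b'$ to be the midpoint, we find that in every medium and at every time

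$$L\,P_r(a,b)\le C.\tag{26}$$

Now let $(a,b)$ be a whole domain. Let $K$ be the transition density with reflecting ends, and $R$ the density of the particle killed at its first barrier crossing. Then $R\le K$ and $R\le P$. The cosine expansion gives

$$L\,K_r(a,b)=\vartheta\Big(\frac r{\beta L^2}\Big),\qquad \vartheta(w)=1+2\sum_{j\ge1}(-1)^je^{-j^2\pi^2w},$$

and $K_r(a,b)\le K_r(a,a)\le1/L+\sqrt{\beta/(\pi r)}$. By Jacobi's product formula, $\vartheta$ increases from $0$ to $1$. Put

$$\delta=2\int_0^tK_r(a,a)\,dr\le\frac{2t}L+4\sqrt{\frac{\beta t}\pi}.$$

For $r\le t$, Duhamel's formula gives

$$K_r(a,b)-R_r(a,b)=\sum_{z\in\{a,b\}}\int_0^rK_{r'}(a,z)R_{r-r'}(z,b)\,dr'\le\frac\delta L .$$

Hence $LP_r(a,b)\ge\vartheta(r/\beta L^2)-\delta$.

In the other direction, $P-R$ is a nonnegative solution of the heat equation in the domain. Its mass is at most the killing probability $\int_0^t[R_r(a,a)+R_r(a,b)]\,dr\le\delta$. At $b'=b-\eta L$, with $\eta\le1/2$, the interior estimate bounds it by $C\delta/(\eta L)$.

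Moreover $LK_r(a,b')\le\vartheta(r/\beta L^2)+C\eta$. This holds because the reflecting kernel of the unit interval, started at $0$, has a spatial derivative on $[1/2,1]$ that is bounded uniformly in time. Since $\vartheta$ is increasing, the choice $\eta=\sqrt\delta$ proves that

$$\Big|L\,P_r(a,b)-\vartheta\Big(\frac r{\beta L^2}\Big)\Big|\le C\sqrt\delta\qquad(r\le t,\ \delta\le1/4),\tag{27}$$

whatever the rest of the medium is. For $\beta=0$ a whole domain satisfies $e^{-2r/L}\le LP_r(a,b)\le1$, so (26) and (27) hold with $\vartheta(\infty)=1$ and $\delta=2t/L$.

**Cutting the path.** The barriers divide $(0,x)$ into pieces $(a,b)$. For each piece, two applications of the strong Markov property, together with symmetry, give

$$P_t(0,x)=\mathrm E\,P_{t-\tau_{0\to a}-\tau_{x\to b}}(a,b),$$

with independent passage times. Multiply this identity by $b-a$ and sum over the pieces. The left side becomes $xP_t(0,x)$.

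Now average over the medium. Two consecutive barriers lie at $z_1$ and $x-z_2$ with density $e^{-(x-z_1-z_2)}$. The media on their outer sides are independent and Poisson, and each determines the law of one passage time. The interior pieces therefore produce the measure $e^{-x}F*F$.

By (26), each end piece contributes at most $Ce^{-x}F([0,x]\times[0,t])$, and the configurations with no barrier in $(0,x)$ contribute at most $Ce^{-x}$. Using (25),

$$x\,e^x\,p(x;t)=\int_{z<x,\ r\le t}M(x-z,t-r)\,(F*F)(dz,dr)+o(\mathcal N).\tag{28}$$

Here $M(L,r)$ is a weighted average of $LP_r(a,b)$ over media, so it obeys (26) and (27).

**Taking the limit.** Restrict $F*F/\mathcal N$ to $r\le t$ and use the variables $z'=z/x$ and $w=\ell(t-r)$. By (24) and $\Lambda/\ell\to1$, for all $\lambda>0$ and $\lambda'\ge0$,

$$\frac1{\mathcal N}\int_{r\le t}e^{-\lambda z'-\lambda'w}\,d(F*F)\ \longrightarrow\ \frac t{1+\lambda'}\,\lambda^{-t}e^{-t\chi(\zeta/\lambda)}.\tag{29}$$

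By the continuity theorem for Laplace transforms, these measures, weighted by $e^{-z'}$, converge weakly to $t\,e^{-z'}\varrho_\zeta(dz')\,e^{-w}dw$. The measure $\varrho_\zeta$ has Laplace transform $\lambda^{-t}e^{-t\chi(\zeta/\lambda)}$.

This transform vanishes as $\lambda\to\infty$, so there is no atom at $0$. Its logarithmic derivative is $-t\int_0^\infty e^{-\lambda z}k(\zeta z)\,dz$. Hence $\varrho_\zeta$ has a continuous density on $(0,\infty)$ obeying

$$z\,\varrho_\zeta(z)=t\int_0^zk\big(\zeta(z-z')\big)\,\varrho_\zeta(z')\,dz'.$$

The transform decays only algebraically, so every neighbourhood of $0$ carries mass. The last equation then shows that the density is positive.

The integrand in (28) is bounded. By (27) it converges, locally uniformly on $\{z'<1,\ w>0\}$, to $\vartheta\big(w/[\zeta^2(1-z')^2]\big)$. The lines $z'=1$ and $w=0$ have zero limiting measure, so we may pass to the limit in the integral.

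The identity $sL\hat K_s(a,b)=k(qL)$ says that $\int_0^\infty e^{-w}\vartheta(w/z^2)\,dw=k(z)$. Therefore

$$\frac{x\,e^x\,p(x;t)}{\mathcal N}\longrightarrow t\int_0^1k\big(\zeta(1-z')\big)\,\varrho_\zeta(z')\,dz'=\varrho_\zeta(1).$$

Put $\Phi_t(\zeta)=\Gamma(t)\varrho_\zeta(1)$. We have proved that for every fixed $t>0$, as $|x|\to\infty$ with $|x|\sqrt{\beta\ln|x|}\to\zeta\in[0,\infty)$,

$$\boxed{\ p(x;t)\sim\frac{\Phi_t(\zeta)}{\Gamma(t)}\Big(\frac{e^{-\gamma}}2\Big)^{t}\,|x|^{t-1}\,(\ln|x|)^{t+1}\,e^{-|x|}.\ }\tag{30}$$

For $\zeta=0$ we have $\varrho_0(z)=z^{t-1}/\Gamma(t)$, so $\Phi_t(0)=1$. In particular, (30) with $\Phi_t=1$ is the exact large-distance asymptotic of the hop limit.

For $\zeta>0$, scaling gives $\varrho_\zeta(z)=z^{t-1}\Phi_t(\zeta z)/\Gamma(t)$. The integral representation of the digamma function $\psi$ [19, §5.9] gives $\chi(w)=\psi\big(\frac12+\frac1{2w}\big)+\ln(2w)$. The cut-off function is thus determined by

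$$\int_0^\infty e^{-\lambda z}z^{t-1}\Phi_t(z)\,dz=2^{-t}\,\Gamma(t)\,\exp\Big[-t\,\psi\Big(\frac{1+\lambda}2\Big)\Big].\tag{31}$$

## VII. Discussion

The proposal of [4], that independently placed barriers produce exponential tails, holds in the microscopic model. The tail itself differs from the random walk prediction (1) in three ways.

First, the decay length is $\langle L\rangle$ instead of $\langle L\rangle/2$. A compartment size inferred from the asymptotic slope using (1) would be too large by a factor of two.

Second, the correction to the exponential is a power of the distance, apart from logarithms. In physical units its exponent is $\kappa Dt/\langle L\rangle-1$, so it carries information about the permeability. Its origin can be read from (21). A domain of length $L$ occurs with density $e^{-L}$ and is left in the forward direction at rate $1/L$. The product $e^{-L}dL/L$ is the jump measure of the gamma process, whose PDF is $x^{t-1}e^{-x}/\Gamma(t)$. Decoupling the waiting times from the domain sizes removes the factor $1/L$ and leads to the stretched exponential in (1).

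Third, the exponential regime has a definite range. By (13)–(15) it is, in physical units and at long times,

$$\kappa Dt\ll|x|\ll Dt/\langle L\rangle .$$

Below this range the rate function is Gaussian with the effective diffusivity. Above it, the rate function is Gaussian with the bulk diffusivity $D$. The ratio of the two limits is the inverse Biot number, so the range persists at long times, although it moves to ever rarer events.

The results have limits. Formula (30) requires a small Biot number. No rate of convergence is proved for it, and the logarithms in its derivation suggest that convergence is slow. At moderate distances one should use the exact solution (9) or the bounds (14).

The proofs are also one-dimensional. They extend directly to independent Poisson families of mutually perpendicular walls in any dimension, because the averaged PDF is then a product of one-dimensional ones. Randomly oriented walls remain an open problem.

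## Appendix: Notation

- $\langle\cdot\rangle$: average over media; $\mathrm E$: average over paths in a fixed medium.
- $\beta=\kappa\langle L\rangle$: mean Biot number; $q=\sqrt{\beta s}$; $\ell=\ln x$.
- $f\sim g$: the ratio tends to one; $f\asymp g$: the ratio stays between positive constants.
- $C,C'$: constants independent of $x$, $\operatorname{Im}s$ and the medium.
- $E_1$: exponential integral; $\psi$: digamma function; $\gamma$: Euler's constant; $k(z)=z/\sinh z$.
- The reduced time of [4] equals $2t$ in the units used here.
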